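# Free expansion of Bose–Einstein condensates with a multi-charged vortex: the exact aspect-ratio law in the Thomas–Fermi limit

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study a condensate released from an axially symmetric harmonic trap with a central vortex of charge $\ell$. Starting from the full three-dimensional Gross–Pitaevskii equation, we derive the dependence of the aspect ratio on $\ell$ in the Thomas–Fermi limit. The formula contains the leading logarithm and the constant that accompanies it. Its error is proved to be smaller than both, uniformly up to infinite time of flight. For every trap anisotropy the aspect ratio increases strictly with $\ell$, and the effect exceeds the Gaussian variational prediction by a divergent factor. For a spherical trap the long-time coefficients are found in closed form.

## I. Introduction

Quantized circulation is one of the clearest signatures of macroscopic coherence in a Bose gas. A vortex core is only about a healing length wide, so vortices are usually studied after the cloud has been released and has expanded. The charge of the vortex must then be inferred from the expanded cloud.

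Lundh, Pethick and Smith [1] treated a singly charged vortex with trial functions and proposed the aspect ratio as a signal. Dalfovo and Modugno [2] followed the core numerically. Teles, dos Santos, Caracanhas and Bagnato [3] extended the Gaussian trial function to arbitrary charge. From numerical solutions of the resulting equations they concluded that the aspect ratio determines the charge. Later work introduced an independent core parameter [4] and examined quasi-two-dimensional clouds [5] and shells [6]. The Thomas–Fermi scaling solution [7] has also been extended to all couplings by approximate scaling equations [8]. These treatments rest on an ansatz or on simulation. To our knowledge, none gives the charge dependence of the three-dimensional expansion with a controlled error.

Multiply charged vortices can split under perturbations that break axial symmetry. As in [3], we consider the symmetric vortex, whose symmetry is preserved by the evolution.

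Let $\mathcal A_\ell=(\langle\rho^2\rangle/2\langle z^2\rangle)^{1/2}$ be the aspect ratio, and let $\varepsilon$ be the ratio of the healing length to the Thomas–Fermi radius. We prove that, for some $\sigma>0$ and uniformly in $0\le t\le\infty$,

$$\ln\frac{\mathcal A_\ell(t)}{\mathcal A_0(t)}=35\varepsilon^2\Big[\Big(\ell^2\ln\frac{4e^{-13/6}}{\varepsilon}+\kappa_\ell\Big)F(t)+\ell^2G(t)\Big]+O(\varepsilon^{2+\sigma}).$$

Here $\kappa_\ell$ is the core energy of a planar vortex. The functions $F$ and $G$ solve linear differential equations that depend only on the trap anisotropy, and $F\ge1/4$.

We use several known ingredients: the scaling variables of [7], the Painlevé surface layer [9], the product splitting of the energy [10], and the idea of controlling an excess energy by Gronwall's inequality [11]. For $\ell=1$ the static vortex energy was found in [12]. The new step is to show that the core and the surface follow the expansion with an excess energy much smaller than the core energy itself.

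Section II constructs a trial function and proves that it nearly minimizes the energy. Section III derives exact equations for the widths and shows that the true solution follows the trial function. Section IV states and discusses the results.

## II. Variational method

The condensate obeys

$$i\hbar\,\partial_t\Psi=\Big[-\frac{\hbar^2}{2m}\nabla^2+V+U_0|\Psi|^2\Big]\Psi,\qquad U_0=\frac{4\pi\hbar^2a_s}{m}>0. \tag{1}$$

The potential is $V=\frac12m\omega_\rho^2(\rho^2+\lambda^2z^2)$ for $t<0$ and vanishes for $t>0$. We call the set of functions $\varphi(\rho,z)e^{i\ell\phi}$ the *sector* $\ell$. The initial state minimizes the trapped energy in this sector at fixed atom number $N$. It is smooth and rapidly decreasing, and its factor $\varphi$ has constant phase. The solution is global and regular, which justifies the identities below [13].

Set $a_{osc}=\sqrt{\hbar/m\omega_\rho}$, $\gamma=Na_s/a_{osc}$, and

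$$\varepsilon=(15\lambda\gamma)^{-2/5},\qquad R=a_{osc}/\sqrt\varepsilon,\qquad \mu=\tfrac12m\omega_\rho^2R^2 .$$

From now on time is measured in units of $1/\omega_\rho$. We fix $\lambda>0$ and $\ell\ge0$ and take $\varepsilon$ small. Constants $C$ may depend on $\lambda$ and $\ell$, but not on $\varepsilon$ or $t$. The symbol $\tilde O(X)$ denotes a quantity bounded by $CX\ln^C(1/\varepsilon)$.

### A. Scaling variables

Let $b$ and $c$ solve the scaling equations [7]

$$\ddot b=\frac1{b^3c},\qquad \ddot c=\frac{\lambda^2}{b^2c^2},\qquad b(0)=c(0)=1,\quad\dot b(0)=\dot c(0)=0. \tag{2}$$

Both functions are increasing and convex, so their second derivatives are $O(t^{-4})$. Hence $b,c\asymp1+t$, and both $\dot b/b$ and $\dot c/c$ equal $1/t+O(t^{-2})$ at large $t$.

Put $y_\perp=\mathbf r_\perp/(Rb)$, $y_3=\lambda z/(Rc)$, and

$$\Psi=\Big(\frac{\mu}{U_0b^2c}\Big)^{1/2}u(y,t)\,\exp\Big[\frac{i}{2\varepsilon R^2}\Big(\frac{\dot b}{b}\rho^2+\frac{\dot c}{c}z^2\Big)-i\!\int_0^t\!\frac{dt'}{2\varepsilon b^2c}\Big].$$

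Then $\int|u|^2dy=M:=8\pi/15$, and Eq. (1) becomes exactly

$$2i\varepsilon b^2c\,\partial_tu=-\nabla\!\cdot\!A\nabla u+(|u|^2-P)u, \tag{3}$$

where

$$P=1-|y|^2,\qquad A=\operatorname{diag}(p,p,q),\qquad p=\varepsilon^2c,\qquad q=\varepsilon^2\lambda^2b^2/c .$$

With $P_\pm=\max(\pm P,0)$, the Hamiltonian is $\mathcal H=K_\perp+K_z+\mathcal U$, where

$$K_\perp=p\!\int\!|\nabla_\perp u|^2,\qquad K_z=q\!\int\!|\partial_3u|^2,\qquad \mathcal U=\int\Big[\tfrac12(|u|^2-P_+)^2+P_-|u|^2\Big].$$

We write $h=\sqrt p$ and $\tau=\ln(1+t)$. The ratio $q/p$ is bounded above and below, and all $\tau$-derivatives of $\ln p$ and $\ln q$ are bounded. In the rest of this section $t\le1/\varepsilon$, so that $\varepsilon\le h\le C\sqrt\varepsilon$.

### B. Trial function

We need the positive solutions of

$$\nu''=\nu^3-s\nu,\qquad f''+\frac{f'}r-\frac{\ell^2}{r^2}f+(1-f^2)f=0$$

with the following known properties.

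- The surface profile $\nu$ is the Hastings–McLeod solution [14]. It behaves as $\sqrt2\,\mathrm{Ai}(-s)$ for $s\to-\infty$, and $\nu=\sqrt s\,(1-\frac18s^{-3}+\dots)$ for $s\to+\infty$.
- The core profile $f$ [15] is $r^\ell$ times a smooth positive function of $r^2$, and $f=1-\frac12\ell^2r^{-2}+O(r^{-4})$ at infinity. For $\ell=0$ we take $f=1$.

These expansions continue to all orders and can be differentiated term by term. Multiplying the equation for $f$ by $2r^2f'$ and integrating gives the known identity $\int_0^\infty(1-f^2)^2r\,dr=\ell^2$. We define

$$\kappa_\ell=\lim_{X\to\infty}\Big\{\int_0^X\Big[f'^2+\frac{\ell^2f^2}{r^2}+\frac12(1-f^2)^2\Big]r\,dr-\ell^2\ln X\Big\}.$$

Let $w=|y_\perp|^2$ and

$$d=\big[4(pw+qy_3^2)+pP^2\big]^{1/3},\quad s=\frac Pd,\quad n=(P^4+h^{8/3})^{1/4},\quad r=\frac{\sqrt{wn}}h .$$

Here $d$ is the surface thickness and $n$ is a regularized Thomas–Fermi density. Let $L=\ln(1/h)$ and $\eta=h^{2/3}L$. Let $\chi$ be a smooth step that equals $0$ below $-5$ and $1$ above $-4$. The trial function is

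$$\Phi_\ell=\chi(P/\eta)\,a\,e^{i\ell\phi},\qquad a=Sf(r),\qquad S=\sqrt d\,\nu(s). \tag{4}$$

It is supported in the closure of $\Omega=\{P>-5\eta\}$, and the cutoff equals one on $\Omega_0=\{P>-4\eta\}$. Where $P\le-\eta$ in $\Omega$, the function $a$ and its derivatives are smaller than any power of $h$. We drop such terms without further comment.

As the gas expands, the core and the surface layer widen in the variables $y$. The velocity field that produces this widening is $Y=Y_S+Y_C$, with

$$Y_S=-\tfrac12\chi(P/\eta)\,(\partial_\tau d)\,k(s)\,y,\qquad Y_C=\chi(s-5)\,(\partial_\tau\ln h)\,j(r)\,y_\perp,$$

$$k=\nu^2-s-\frac{2\nu'^2}{\nu^2},\qquad j=\frac1{r^2f^2}\int_0^rx^2(f^2)'\,dx .$$

With $\Gamma=rf'/f$, differentiation gives

$$\tfrac12-\frac{s\nu'}\nu+\frac{k\nu'}\nu+\tfrac12k'=0,\qquad -\Gamma+j\Gamma+j+\tfrac12rj'=0. \tag{5}$$

Moreover $k=O(s^{-2})$ at $+\infty$, $k=s+O(|s|^{-1/2})$ at $-\infty$, and $j=O(r^{-2}\ln r)$ at infinity. The corresponding bounds hold for the derivatives.

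To estimate errors, introduce

$$\alpha=\frac{h^2}{n^3}\asymp(1+|s|)^{-3},\qquad\beta=\frac1{1+r^2},\qquad D=\frac1n+\frac{n\beta}{h^2}.$$

For a function $X(\tau,w,y_3)$, write $X=[W]$ if

$$\partial_\tau^{i}\,\partial_3^{i'}\,\partial_w^{i''}X=\tilde O\big(Wn^{-i'}D^{i''}\big)\quad\text{on }\Omega$$

for each choice of the orders. These bounds multiply under products.

On $\Omega$ we have $s\ge-CL$, and $d/h^{2/3}$ is smooth and bounded away from zero. The chain rule and the profile expansions therefore give

$$\frac{\nu'}{d\nu}=[1/n],\qquad \tfrac12-\frac{s\nu'}\nu,\ \ \partial_\tau\ln n=[\alpha],\qquad S^2-P,\ \ S^2-n,\ \ dk=[n\alpha],$$

$$1-f^2,\ \Gamma,\ r\Gamma',\ j,\ rj'=[\beta],\qquad w\beta=[h^2/n].$$

The functions in the first line, as well as $\ln n$ and $\ln S$, do not involve $r$. For them a $w$-derivative costs only $1/n$.

On a sphere of constant $P$, the integral of $\beta$ is $\tilde O(h^2/n)$. Integrating in $P$, we obtain

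$$\int_\Omega n^{-i}=\tilde O\big(h^{-2(i-1)/3}\big)\quad(i\ge1),\qquad\int_\Omega n^{-i}\beta=\tilde O\big(h^{2-2i/3}\big)\quad(i\ge0). \tag{6}$$

In particular, $\mathfrak r=n^2\alpha+n\alpha\beta$ satisfies $\int_\Omega\mathfrak r^2=\tilde O(h^{10/3})$.

On $\Omega_0$, define the errors in the stationary equation and in the continuity equation,

$$\mathcal R=-\frac{\nabla\!\cdot\!A\nabla\Phi_\ell}{\Phi_\ell}+a^2-P,\qquad\theta=\partial_\tau\ln a+Y\!\cdot\!\nabla\ln a+\tfrac12\nabla\!\cdot\!Y .$$

Also let $\mathcal L\theta=-a^{-2}\nabla\!\cdot\!(a^2A\nabla\theta)+2a^2\theta$.

**Lemma 1.**

(i) On $\Omega_0$, the functions $\mathcal R$, $a^2\theta$, $(\partial_\tau+Y\cdot\nabla)\mathcal R$ and $\mathcal L\theta$ are $\tilde O(\mathfrak r)$.

(ii) On $\Omega_0$, the functions $p\nabla_\perp^2\Phi_\ell/\Phi_\ell$ and $q\,\partial_3^2\Phi_\ell/\Phi_\ell$ are $\tilde O(n\alpha+n\beta)$. Their $L^2$ norms are therefore $\tilde O(h)$.

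(iii) $|\nabla Y|\le C$ everywhere. Where $P\le-\eta$, one has $|\nabla^iY|\le C\eta^{1-i}$ for $0\le i\le3$.

*Proof.* Regard $S$ as a function of $P$ and $d$. The term of $-\nabla\cdot A\nabla S/S$ in which both derivatives act through $P$ is

$$-(d^3-h^2P^2)\,\frac{\nu^2-s}{d^2}=-(S^2-P)+[h^2].$$

Each remaining term has at most one factor $1/n$ and is $[h^2/n]=[n^2\alpha]$.

For the core, use $\nabla\ln r=y_\perp/w+\frac12\nabla\ln n$. Away from the axis,

$$\frac{\nabla\!\cdot\!A\nabla f}{f}=(r\Gamma'+\Gamma^2)\,A\nabla\ln r\cdot\nabla\ln r+\Gamma\,\nabla\!\cdot\!A\nabla\ln r=(r\Gamma'+\Gamma^2)\frac pw+[h^2\beta/n^2].$$

Since $r\Gamma'+\Gamma^2=\ell^2-r^2(1-f^2)$, the core contribution to $\mathcal R$ is

$$(n-S^2)(1-f^2)+[n\alpha\beta]=[n\alpha\beta].$$

The cross term is $-4p\Gamma\,\partial_w\ln S-\Gamma A\nabla\ln n\cdot\nabla\ln S=[n\alpha\beta]$. Hence $\mathcal R=[\mathfrak r]$. The same computation, without the cancellations, proves (ii).

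Next, $Y_S\cdot\nabla P=(1-P)k\,\partial_\tau d$ on $\Omega_0$. The first identity in (5) then gives

$$\partial_\tau\ln S+Y_S\cdot\nabla\ln S+\tfrac12\nabla\!\cdot\!Y_S=[n\alpha].$$

Also $y_\perp\cdot\nabla\ln r=1+w\,\partial_w\ln n$. The second identity in (5) gives

$$\partial_\tau\ln f+Y_C\cdot\nabla\ln f+\tfrac12\nabla\!\cdot\!Y_C=[n\alpha+\alpha\beta].$$

The terms caused by the cutoff in $Y_C$ obey this bound because $1/\alpha=\tilde O(1)$ for $s\le1$. The cross terms are $Y_C\cdot\nabla\ln S=[n\alpha]$ and $Y_S\cdot\nabla\ln f=[\alpha\beta]$. Thus $\theta=[\mathfrak r/n]$.

The definition of $D$ implies

$$wD\le C/n,\qquad h^2\big(D+wD^2+n^{-2}\big)\le Cn .$$

Consequently $\partial_\tau+Y\cdot\nabla$ costs a factor $\tilde O(1)$ and $\mathcal L$ costs a factor $\tilde O(n)$. This proves (i).

For (iii), the functions $k'$ and $d\,\nabla s$ are bounded, and $|dk|\le Cn$. This controls $\nabla Y_S$, including its cutoff. For $Y_C$, note that $|y_\perp|/n=r\sqrt\alpha\le r$ and that $(1+r)(|j|+|rj'|)$ is bounded. Where $P\le-\eta$, the field $Y_C$ vanishes, and the bounds follow from $|k^{(i)}|\le C|s|^{1-i}$. ∎

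**Lemma 2.** Let $\Lambda_\ell=\ell^2\ln(4e^{-13/6}/\varepsilon)+\kappa_\ell$, and let $\Delta$ denote the value at $\Phi_\ell$ minus the value at $\Phi_0$. Up to errors $\tilde O(h^3)$,

$$\Delta(K_\perp+\mathcal U)=\frac{8\pi}3h^2\Big(\Lambda_\ell-\frac{\ell^2}2\ln c\Big),\qquad\Delta K_z=0,\qquad\Delta\mathcal U=\frac{4\pi}3h^2\ell^2. \tag{7}$$

Moreover $\mathcal H[\Phi_\ell]=\tilde O(h^2)$ and $\|\Phi_\ell\|_2^2=M+\tilde O(h^{4/3})$.

*Proof.* Put $\Xi_1=f'^2+\ell^2f^2/r^2$ and $\Xi_2=\frac12(1-f^2)^2$. For a function $v$ and each coordinate direction,

$$\int|\partial(Sv)|^2=\int S^2|\partial v|^2-\int|v|^2S\,\partial^2S .$$

Apply this with $v=fe^{i\ell\phi}$ and with $v=1$, and expand $\mathcal U$. The result is

$$\Delta K_\perp=\int S^2n\,\Xi_1(r),\qquad\Delta K_z=0,\qquad\Delta\mathcal U=\int S^4\,\Xi_2(r),$$

with error densities $\tilde O(n^2\alpha\beta)$. By (6) these integrate to $\tilde O(h^{10/3})$.

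We may replace $S^2$ and $n$ by $P_+$, also inside $r$, at the same cost. For $P\ge h^{2/3}$ the relative changes are $O(\alpha)$. For $P<h^{2/3}$ the old and new integrands are both $\tilde O(n^2\alpha\beta)$.

In spherical coordinates, with $\varrho=|y|$ and $X=\varrho\sqrt P/h$, each integral takes the form

$$4\pi\int_0^1\varrho^2P^2\,d\varrho\int_0^1\frac{\Xi(Xx)\,x\,dx}{\sqrt{1-x^2}} .$$

The inner integral multiplied by $X^2$ equals $\ell^2\ln2X+\kappa_\ell$ for $\Xi=\Xi_1+\Xi_2$, and equals $\ell^2/2$ for $\Xi=\Xi_2$. In both cases the error is $O\big((1+|\ln X|)/(1+X^2)\big)$, which contributes $\tilde O(h^3)$ in total. Now use

$$\int_0^1P\,d\varrho=\frac23,\qquad\int_0^1P\ln\big(2\varrho\sqrt P\big)\,d\varrho=\frac23\Big(\ln4-\frac{13}6\Big),$$

together with $h=\varepsilon\sqrt c$, to obtain (7). The last two assertions follow from Lemma 1(ii), Eq. (6), and $a^2-P_+=\tilde O(n\alpha+n\beta)$. ∎

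For $\ell=1$ the known value $e^{\kappa_1}\approx1.464$ gives $\Lambda_1\approx\ln(0.671/\varepsilon)$, in agreement with [12].

### C. Comparison with arbitrary states

We need a lower bound for $\mathcal H$ and for functionals close to it. Consider

$$\mathcal F[u]=\int\big(\nabla\bar u\cdot B\nabla u+\tfrac12g|u|^4+W|u|^2\big)+\text{const},$$

where $B$ is a real symmetric matrix field. The coefficients are assumed smooth and invariant under rotations about the axis and reflections in planes containing it. On $\Omega$, they and their first derivatives are bounded by powers of $1/h$. The residual of $\mathcal F$ is

$$\mathcal R_{\mathcal F}=-\frac{\nabla\!\cdot\!B\nabla\Phi_\ell}{\Phi_\ell}+ga^2+W .$$

**Lemma 3.** Suppose that $\frac12A\le B\le2A$ and $g\ge\frac12$, and that $W\ge\frac12|P|$ where $P\le-\eta$. Then every $u$ in the sector $\ell$ with $\|u\|_2^2=M$ satisfies

$$\mathcal F[u]\ge\mathcal F[\Phi_\ell]+\tfrac18\big\||u|^2-a^2\big\|^2_{L^2(P>0)}-2\|\mathcal R_{\mathcal F}\|^2_{L^2(\Omega_0)}-Ch^4 .$$

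*Proof.* Let

$$\vartheta=\min\{\pi/2,\ h^2(e^x-1)\},\qquad x=(-P-\eta)_+/h^{2/3}.$$

Then $u_1=u\cos\vartheta$ is supported in $\Omega_0$, and $u_2=u\sin\vartheta$ is supported in $\{P\le-\eta\}$.

Splitting the gradient term between $u_1$ and $u_2$ produces the localization error

$$(\nabla\vartheta\cdot B\nabla\vartheta)\,|u|^2\le Ch^{2/3}(\sin^2\vartheta+h^4)\,|u|^2 .$$

Its first part is absorbed by $W|u_2|^2\ge\frac12h^{2/3}L|u_2|^2$. The other terms containing $u_2$ are nonnegative. Hence $\mathcal F[u]\ge\mathcal F[u_1]-Ch^4$.

Write $u_1=\Phi_\ell v$ and $\varsigma=|u_1|^2-a^2$. Integration by parts, as in [10], gives

$$\mathcal F[u_1]-\mathcal F[\Phi_\ell]=\int_{\Omega_0}\big(a^2\,\nabla\bar v\cdot B\nabla v+\tfrac12g\varsigma^2+\mathcal R_{\mathcal F}\,\varsigma\big).$$

There is no current term, because $v$ is axisymmetric and the current of $\Phi_\ell$ is azimuthal. The axis contributes nothing, because functions vanishing near it are dense in $H^1$. Finally, $\frac14\varsigma^2+\mathcal R_{\mathcal F}\varsigma\ge\frac18\varsigma^2-2\mathcal R_{\mathcal F}^2$. ∎

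## III. Dynamical equations

Let $Z$ be a vector field, and let $T_\delta$ be the unitary transport along its flow. Its generator is $\partial_\delta T_\delta u|_{\delta=0}=-(Z\cdot\nabla+\frac12\nabla\!\cdot\!Z)u$. Define the momentum $J_Z=\int Z\cdot\operatorname{Im}(\bar u\nabla u)$ and the virial $V_Z=\partial_\delta\mathcal H[T_\delta u]|_{\delta=0}$. Explicitly,

$$V_Z=-\int\Big[2\sum_{i,k}A_{ii}\,\partial_iZ_k\operatorname{Re}(\partial_i\bar u\,\partial_ku)+\tfrac12(\nabla\!\cdot\!Z)|u|^4+\big(Z\!\cdot\!\nabla P-\tfrac12\nabla\!\cdot\!A\nabla(\nabla\!\cdot\!Z)\big)|u|^2\Big]. \tag{8}$$

Since $J_Z$ generates $T_\delta$, Eq. (3) implies

$$2\varepsilon b^2c\,\Big(\frac{dJ_Z}{dt}-J_{\partial_tZ}\Big)=-V_Z. \tag{9}$$

We measure the widths relative to the scaling solution by $x$ and $\zeta$:

$$\langle\rho^2\rangle=\tfrac27R^2b^2(1+x),\qquad\langle z^2\rangle=\tfrac17R^2c^2\lambda^{-2}(1+\zeta).$$

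The continuity equation gives

$$\tfrac{2M}7\dot x=\frac{2\varepsilon J_{y_\perp}}{b^2},\qquad\tfrac M7\dot\zeta=\frac{2\varepsilon\lambda^2J_{y_3e_3}}{c^2}.$$

Expanding the square in $\mathcal U$ gives $\frac12\int|u|^4=\mathcal U+\frac M7(2-2x-\zeta)$. We insert these relations into (9) with $Z=y_\perp$ and with $Z=y_3e_3$. This yields the exact linear system

$$\frac d{dt}\big(b^2\dot x\big)=\frac{g_1-4x-\zeta}{b^2c},\qquad\frac d{dt}\big(c^2\dot\zeta\big)=\lambda^2\,\frac{g_2-2x-3\zeta}{b^2c}, \tag{10}$$

with sources

$$g_1=\frac7M\big(K_\perp+\mathcal U\big)[u],\qquad g_2=\frac7M\big(2K_z+\mathcal U\big)[u].$$

The initial state carries no meridional current, and its energy is stationary under dilations. Therefore

$$\dot x=\dot\zeta=0,\qquad4x+\zeta=g_1,\qquad2x+3\zeta=g_2\qquad\text{at }t=0. \tag{11}$$

As a first-order system for $(x,b^2\dot x,\zeta,c^2\dot\zeta)$, Eq. (10) has coefficients that are integrable on $[0,\infty)$. For any sources, Gronwall's inequality thus gives

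$$\sup_{t\le T}\big(|x|+|\zeta|\big)\le C\sum_{i=1,2}\Big(|g_i(0)|+\int_0^T\frac{|g_i|}{b^2c}\,dt\Big),\qquad T\le\infty. \tag{12}$$

If the right side is finite for $T=\infty$, then $x$ and $\zeta$ have limits as $t\to\infty$.

### A. Free expansion

It remains to find the sources with an error smaller than $\varepsilon^2$. Let $E=\mathcal H[u]-\mathcal H[\Phi_\ell]$ be the excess energy.

At $t=0$ the state $u$ minimizes $\mathcal H$ at mass $M$. Multiplying $\Phi_\ell$ by $\sqrt{1+\delta}$ with $\delta=\tilde O(\varepsilon^{4/3})$ gives it this mass. The energy changes by $\delta\int\mathcal Ra^2+\frac12\delta^2\int a^4$. Hence

$$E(0)\le\tilde O(\varepsilon^{8/3}). \tag{13}$$

Along the evolution only the explicit time dependence changes the Hamiltonian, so

$$\frac d{dt}\frac{\mathcal H[u]}{b^2c}\le-2\min\Big(\frac{\dot b}b,\frac{\dot c}c\Big)\frac{\mathcal H[u]}{b^2c}.$$

With (13) and Lemma 2, this gives the rough bound

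$$\mathcal H[u(t)]=\tilde O(\varepsilon^2c)\qquad\text{for all }t\ge0. \tag{14}$$

**Proposition 4.** For $0\le t\le1/\varepsilon$,

$$|E|+\big\||u|^2-a^2\big\|^2_{L^2(P>0)}\le(1+t)^C\,\tilde O(\varepsilon^{8/3}). \tag{15}$$

In addition, each of $K_\perp$, $K_z$ and $\mathcal U$ takes values at $u$ and at $\Phi_\ell$ that differ by at most $(1+t)^C\tilde O(\varepsilon^{7/3})$.

*Proof.* Lemmas 1 and 3 give $E\ge-\tilde O(h^{10/3})$. We need an upper bound. Applying Gronwall's inequality to $E$ alone is not enough, because $\partial_\tau\mathcal H$ is not stationary at $\Phi_\ell$. We correct it by the virial of $Y$ and set

$$\mathcal G=\partial_\tau\mathcal H+V_Y=\partial_\delta\mathcal H_{\tau+\delta}[T_\delta\,\cdot\,]\big|_{\delta=0}.$$

*Step 1: $\mathcal G$ is almost stationary at $\Phi_\ell$.* Since $T_\delta$ is unitary, the residual of $\mathcal H_{\tau+\delta}[T_\delta\,\cdot\,]$ at $\Phi_\ell$ is the residual of $\mathcal H_{\tau+\delta}$ at $T_\delta\Phi_\ell$, composed with the flow. A change $a\to a(1+\delta\theta)$ changes $\mathcal R$ by $\delta\,\mathcal L\theta$ to first order. Differentiating in $\delta$, we find

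$$\mathcal R_{\mathcal G}=(\partial_\tau+Y\cdot\nabla)\mathcal R-\mathcal L\theta=\tilde O(\mathfrak r).$$

By Eq. (8), Lemma 1(iii) and $h^2\le\eta^3$, both functionals $\mathcal H\pm\delta_0\mathcal G$ satisfy the hypotheses of Lemma 3. Here $\delta_0>0$ is small but independent of $\varepsilon$ and $t$. Using both signs gives

$$\big|\mathcal G[u]-\mathcal G[\Phi_\ell]\big|\le E/\delta_0+\tilde O(h^{10/3}). \tag{16}$$

Also, by Lemma 1(i),

$$\frac d{d\tau}\mathcal H[\Phi_\ell]-\mathcal G[\Phi_\ell]=2\int_{\Omega_0}\mathcal R\,a^2\theta=\tilde O(h^{10/3}). \tag{17}$$

*Step 2: the correction is a small total derivative.* Put $\varkappa=2\varepsilon b^2c/(1+t)$. We have $d\mathcal H[u]/d\tau=(\partial_\tau\mathcal H)[u]=\mathcal G[u]-V_Y[u]$. Equations (9), (16) and (17) then give

$$\frac d{d\tau}\big(E-\varkappa J_Y\big)\le\frac E{\delta_0}+\tilde O(h^{10/3})+C\varkappa\big(|J_Y|+|J_{\partial_\tau Y}|\big). \tag{18}$$

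Let $Z$ stand for $Y$ or $\partial_\tau Y$. Both fields are meridional and supported in $\overline\Omega$, and they satisfy $|Z|=\tilde O\big(n\alpha+h\sqrt{\beta/n}\big)$. From (6) and (14),

$$\|Zu\|_2^2\le\int|Z|^2P_++\|Z\|_4^2\,\big\||u|^2-P_+\big\|_2=\tilde O(h^{8/3})+\tilde O(h^{5/3})\,\tilde O(h).$$

Write $u=\varphi e^{i\ell\phi}$. Replacing $\varphi$ by $|\varphi|$ removes exactly the kinetic energy of the meridional flow. Lemma 3, applied to $|\varphi|e^{i\ell\phi}$, therefore yields

$$h^2\int\frac{|\operatorname{Im}\bar\varphi\nabla\varphi|^2}{|\varphi|^2}\le CE+\tilde O(h^{10/3}).$$

We have $\varkappa/h\le C(1+t)^{3/2}$. The Cauchy–Schwarz and Young inequalities give

$$\varkappa|J_Z|\le\tfrac12E+\mathcal N,\qquad\mathcal N=C(1+t)^C\varepsilon^{8/3}\ln^C(1/\varepsilon),$$

where the constants are chosen so that also $E\ge-\mathcal N$.

The quantity $\hat E=E-\varkappa J_Y+2\mathcal N$ is thus nonnegative and comparable to $E+2\mathcal N$. By (18) it satisfies $d\hat E/d\tau\le C\hat E$. Since $e^{C\tau}=(1+t)^C$, Eq. (13) gives the bound on $E$ in (15). The density bound follows from Lemma 3.

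*Step 3: the separate energies.* Let $K$ be $K_\perp$ or $K_z$, and apply Lemma 3 to $\mathcal H\pm\delta K$. By Lemma 1(ii),

$$\big|K[u]-K[\Phi_\ell]\big|\le\delta^{-1}\big[E+\tilde O(h^{10/3}+\delta^2h^2)\big].$$

Take $\delta=\varepsilon^{1/3}$. The estimate for $\mathcal U$ follows by subtraction from $\mathcal H$. ∎

## IV. Results and discussions

Define two solutions of the linear problem (10)–(11):

- $(x_1,\zeta_1)$ has sources $(g_1,g_2)=(c,\,0)$;
- $(x_2,\zeta_2)$ has sources $(g_1,g_2)=(-\frac12c\ln c,\ \frac12c)$.

They depend only on $\lambda$. By (12) they are bounded and converge as $t\to\infty$. Set

$$F=\tfrac12(x_1-\zeta_1),\qquad G=\tfrac12(x_2-\zeta_2).$$

Equation (11) gives $F(0)=1/4$ and $G(0)=-1/8$.

**Theorem.** Fix $\lambda>0$ and $\ell\ge0$, and let $\Lambda_\ell=\ell^2\ln(4e^{-13/6}/\varepsilon)+\kappa_\ell$. There is $\sigma>0$ such that the following statements hold for Eq. (1) as $\varepsilon\to0$.

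(a) Uniformly for $t\in[0,\infty]$,

$$\ln\frac{\langle\rho^2\rangle_\ell}{\langle\rho^2\rangle_0}=35\varepsilon^2\big(\Lambda_\ell x_1+\ell^2x_2\big)+O(\varepsilon^{2+\sigma}),$$

$$\ln\frac{\langle z^2\rangle_\ell}{\langle z^2\rangle_0}=35\varepsilon^2\big(\Lambda_\ell\zeta_1+\ell^2\zeta_2\big)+O(\varepsilon^{2+\sigma}).$$

Consequently

$$\boxed{\ \ln\frac{\mathcal A_\ell(t)}{\mathcal A_0(t)}=35\,\varepsilon^2\big[\Lambda_\ell F(t)+\ell^2G(t)\big]+O(\varepsilon^{2+\sigma})\ } \tag{19}$$

On bounded time intervals the errors are $\tilde O(\varepsilon^{7/3})$. At $t=\infty$ the first two formulas give the ratios of the mean square expansion velocities.

(b) $F(t)\ge1/4$ for all $t\in[0,\infty]$. Hence

$$\ln\frac{\mathcal A_{\ell+1}(t)}{\mathcal A_\ell(t)}\ge\frac{35}4(2\ell+1)\,\varepsilon^2\ln\frac1\varepsilon-C\varepsilon^2 .$$

For any $\ell_{\max}$ and all sufficiently large $\gamma$, the inequalities $\mathcal A_0(t)<\mathcal A_1(t)<\dots<\mathcal A_{\ell_{\max}}(t)$ therefore hold at every time of flight.

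*Proof of (a).* The differences $x_\ell-x_0$ and $\zeta_\ell-\zeta_0$ between the charge-$\ell$ and vortex-free clouds solve (10)–(11), with the differences of the sources. Proposition 4, Lemma 2 and $(7/M)(8\pi/3)=35$ show that these source differences are

$$35\varepsilon^2c\,\Big(\Lambda_\ell-\frac{\ell^2}2\ln c\Big)\qquad\text{and}\qquad\frac{35}2\varepsilon^2c\,\ell^2, \tag{20}$$

up to $(1+t)^C\tilde O(\varepsilon^{7/3})$ for $t\le1/\varepsilon$.

We apply (12) to the error and split the integral at a time $T\le1/\varepsilon$. The initial values and the interval $[0,T]$ contribute $(1+T)^C\tilde O(\varepsilon^{7/3})$. On $[T,\infty)$ we bound the true sources by (14) and the expressions (20) directly. This part contributes $\tilde O(\varepsilon^2/T)$. The choice $T=\varepsilon^{-1/(3C+3)}$ makes both contributions $O(\varepsilon^{2+\sigma})$ for some $\sigma>0$. On a bounded time interval only the first contribution is needed.

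Finally, (12) and (14) give $x,\zeta=\tilde O(\varepsilon^2)$ for each cloud. Linearizing the logarithms therefore costs only $\tilde O(\varepsilon^4)$. ∎

*Proof of (b).* Equation (11) gives $x_1(0)=3/10$ and $\zeta_1(0)=-1/5$. Put $X=x_1-\frac3{10}$ and $Z=-\frac15-\zeta_1$, and define

$$\mathcal D_1=\frac d{dt}\,b^2\frac d{dt}+\frac4{b^2c},\qquad\mathcal D_2=\frac1{\lambda^2}\frac d{dt}\,c^2\frac d{dt}+\frac3{b^2c}.$$

Then $X$ and $Z$ have zero initial values and derivatives, and

$$\mathcal D_1X=\frac{c-1+Z}{b^2c},\qquad\mathcal D_2Z=\frac{2X}{b^2c}. \tag{21}$$

We claim that both retarded Green functions are positive. Let $v_1=\dot b/b$ and $v_2=\dot c/c$, which are positive for $t>0$. Differentiating (2) gives

$$\mathcal D_1v_1=-\frac{v_2}{b^2c}<0,\qquad\mathcal D_2v_2=-\frac{2v_1}{b^2c}<0 .$$

Suppose that a solution of $\mathcal D_1K=0$ with $K(t_0)=0$ and $\dot K(t_0)>0$ had a next zero $t_1$. Then

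$$0>\int_{t_0}^{t_1}K\,\mathcal D_1v_1\,dt=(b^2v_1\dot K)(t_0)-(b^2v_1\dot K)(t_1)>0,$$

a contradiction. The same argument applies to $\mathcal D_2$.

Thus (21) is a Volterra system with nonnegative kernels and the nonnegative source $c-1$. Iteration gives $X,Z\ge0$, so $F=\frac14+\frac12(X+Z)\ge\frac14$. The remaining claims follow from (19) and the boundedness of $F$ and $G$. ∎

**Spherical trap.** For $\lambda=1$ we have $\mathcal A_0=1$, $b=c$ and $\dot b^2=\frac23(1-b^{-3})$. The difference $W=x-\zeta$ satisfies

$$\frac d{dt}\big(b^2\dot W\big)+\frac{2W}{b^3}=\frac{g_1-g_2}{b^3},$$

and $\dot b$ solves the homogeneous equation. For the source $g_1-g_2=b^k$ with $k<2$, the initial value is $W(0)=\frac12$. The Wronskian then gives

$$b^2\dot b^2\,\frac d{dt}\frac W{\dot b}=\frac{k/2-b^{k-2}}{2-k}.$$

Since $W/\dot b$ is odd in $t$, it equals the finite-part integral of its derivative from $t=0$. In the variable $b^{-3}$ this is a Beta integral, and

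$$W(\infty)=\frac{\frac k6\,B(\frac13,\frac12)+\big(1-\frac{2k}3\big)B\big(1-\frac k3,\frac12\big)}{2(2-k)} .$$

The value at $k=1$ gives $F(\infty)$. The $k$-derivative there supplies the source $b\ln b$ needed for $G(\infty)$. With $B_1=B(\frac13,\frac12)$ and $B_2=B(\frac23,\frac12)$,

$$F(\infty)=\frac{B_1+2B_2}{24}\approx0.391,\qquad G(\infty)=-\frac{B_1}{16}-\frac{B_2}{36}\Big(3-\frac\pi{\sqrt3}-\ln2\Big)\approx-0.298 .$$

For $\ell=1$ and the coupling $\gamma=800$ used in [3], the explicit terms of (19) give an anisotropy of about $1.4\%$ in the trap and $1.9\%$ after a long expansion. We have not bounded the remainder numerically at this coupling.

**Comparison with the Gaussian model.** In the notation of [3], let $\epsilon_1=r_{\rho0}^{-4}$ and $\epsilon_2=\lambda^{-2}r_{z0}^{-4}$. Both are $O(\varepsilon^2)$. The stationary equations of [3] give

$$\mathcal A_\ell(0)^2=\lambda^2\,\frac{1-\epsilon_2}{1-\epsilon_1}.$$

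For radii normalized to their initial values, the expansion equations of [3] read

$$\ddot b=\frac{1-\epsilon_1}{b^3c}+\frac{\epsilon_1}{b^3},\qquad\ddot c=\lambda^2\Big(\frac{1-\epsilon_2}{b^2c^2}+\frac{\epsilon_2}{c^3}\Big).$$

This is a regular perturbation of (2). At any fixed time the Gaussian model thus predicts $\ln(\mathcal A_\ell/\mathcal A_0)=O(\varepsilon^2)$, whereas the true value is of order $\ell^2\varepsilon^2\ln(1/\varepsilon)$. The correspondence between aspect ratio and charge proposed in [3] is correct at strong coupling, but its calibration misses a factor of order $\ln\gamma$. Equation (19) supplies the correct calibration.

**The core.** Reference [3] assumes that the core radius equals the instantaneous healing length, as argued physically in [1]. Proposition 4 proves this for $t\le\varepsilon^{-\sigma}$, with $\sigma$ small enough. On a region $P\ge P_0>0$, Eq. (15) shows that $|u|^2$ differs from $Pf(\sqrt{wP}/h)^2$ by $o(h)$ in $L^2$. The depletion caused by the vortex has norm of order $h$, so the profile is resolved. Its physical radius is $R\varepsilon b\sqrt{c/P}$, the local healing length. At later times the core stops following the density [1, 2], but (12) and (14) show that this cannot affect (19).

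**Scope.** The theorem is asymptotic in $\gamma$, at fixed $\lambda$ and $\ell$. It does not give an explicit threshold for $\gamma$, and it does not cover intermediate coupling or a vortex that splits.

## References

1. E. Lundh, C. J. Pethick and H. Smith, Phys. Rev. A **58**, 4816 (1998).
2. F. Dalfovo and M. Modugno, Phys. Rev. A **61**, 023605 (2000).
3. R. P. Teles, F. E. A. dos Santos, M. A. Caracanhas and V. S. Bagnato, arXiv:1710.01384.
4. R. P. Teles, V. S. Bagnato and F. E. A. dos Santos, arXiv:1306.2534.
5. S. W. Seo, J. Choi and Y. Shin, arXiv:1305.4689.
6. A. Tononi, arXiv:2604.20407.
7. Y. Castin and R. Dum, Phys. Rev. Lett. **77**, 5315 (1996); Yu. Kagan, E. L. Surkov and G. V. Shlyapnikov, Phys. Rev. A **54**, R1753 (1996).
8. M. Modugno, G. Pagnini and M. A. Valle-Basagoiti, arXiv:1712.00365; D. C. Marinica *et al.*, arXiv:2609.13497.
9. F. Dalfovo, L. Pitaevskii and S. Stringari, Phys. Rev. A **54**, 4213 (1996); C. Gallo and D. Pelinovsky, arXiv:0911.3913; G. D. Karali and C. Sourdis, arXiv:1205.5997.
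10. L. Lassoued and P. Mironescu, J. Anal. Math. **77**, 1 (1999).
11. Y. Brenier, Commun. Partial Differ. Equ. **25**, 737 (2000); R. L. Jerrard and D. Smets, arXiv:1301.5213.
12. E. Lundh, C. J. Pethick and H. Smith, Phys. Rev. A **55**, 2126 (1997).
13. T. Cazenave, *Semilinear Schrödinger Equations* (AMS, Providence, 2003).
14. S. P. Hastings and J. B. McLeod, Arch. Ration. Mech. Anal. **73**, 31 (1980).
15. L. P. Pitaevskii, Sov. Phys. JETP **13**, 451 (1961); R.-M. Hervé and M. Hervé, Ann. Inst. H. Poincaré Anal. Non Linéaire **11**, 427 (1994); X. Chen, C. M. Elliott and T. Qi, Proc. R. Soc. Edinburgh A **124**, 1075 (1994).
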